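\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Wc}{W^1_0\mathcal L^\Phi(\Omega)}
\newcommand{\Ws}{W^1_0L^\Phi(\Omega)}
\newcommand{\Tc}{\mathcal T^{1,\Phi}_0(\Omega)}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Fully anisotropic problems without symmetrization]{Fully anisotropic elliptic problems\\ without symmetrization}
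\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Alberico, Chlebicka, Cianchi and Zatorska-Goldstein on Dirichlet problems governed by an arbitrary anisotropic $N$-function. These theorems yield a unique weak solution for data in a sharp Orlicz--Lorentz class, a unique approximable solution for $L^1$ data, an approximable solution for measure data, and Marcinkiewicz-type regularity. Anisotropic symmetrization and the optimal Orlicz--Sobolev embeddings are replaced by the Gagliardo--Nirenberg inequality in $W^{1,1}$, written in linear coordinates that change from one level of the solution to the next.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this note is the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-\operatorname{div} a(x,\nabla u)=f & \quad\text{in }\om\\
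u=0 & \quad\text{on }\partial\om
\end{cases}
\end{equation}
in a bounded Lipschitz domain $\om\subset\rn$, $n\ge2$. The Carath\'eodory function $a:\om\times\rn\to\rn$ is required to satisfy
\begin{gather}
(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)>0\quad\text{if }\xi\ne\eta,\label{mon}\\
a(x,\xi)\cdot\xi\ge\Phi(\xi),\label{coer}\\
\wt\Phi(c_\Phi a(x,\xi))\le\Phi(\xi)+h(x)\label{growth}
\end{gather}
for a.e.\ $x\in\om$ and all $\xi,\eta\in\rn$. Here $\Phi$ is an $N$-function on $\rn$, $\wt\Phi$ is its Young conjugate, $c_\Phi>0$, and $0\le h\in L^1(\om)$. These hypotheses on $\om$ and $a$ stand throughout. The function $\Phi$ may be non-radial, and neither $\Phi$ nor $\wt\Phi$ has to be doubling.

Alberico, Chlebicka, Cianchi and Zatorska-Goldstein described the solvability of \eqref{P} in three theorems \cite[Theorems 3.2, 3.7 and 3.10]{ACCZ}. The first produces a unique weak solution under a sharp integrability condition on $f$. The second produces, for every $f\in L^1(\om)$, a unique approximable solution, and places it and its gradient in Marcinkiewicz-type spaces. The third extends existence and regularity to measure data. We prove all three, as Theorems \ref{Tweak}, \ref{TL1} and \ref{Tmeas} below. One clause has to be read as in the proof given in \cite{ACCZ}: the gradients of an \emph{arbitrary} approximating sequence converge in measure, and hence a.e.\ along a subsequence. Example \ref{ex2} shows that a.e.\ convergence of the whole sequence can fail even for the Laplacian.

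All that we need to know about the anisotropy is the inequality
\begin{equation}\label{key}
\|w\|_{L^{n'}(\om)}\le nr\bigg(|\{\nabla w\ne0\}|+\frac1{\Phi_\circ(r)}\int_\om\Phi(\nabla w)\,dx\bigg)\qquad\text{for every }r>0.
\end{equation}
Here $w$ vanishes on $\partial\om$, $n'=\frac n{n-1}$, and $\Phi_\circ(r)$ is the level at which the sublevel set of $\Phi$ has the volume of a ball of radius $r$. Inequality \eqref{key} is the Gagliardo--Nirenberg inequality after a linear change of variables. We apply it to the slices of a solution $u$ between the levels at which the measure of $\{|u|>t\}$ halves. On each slice, $r$ is chosen so that the equation lets us absorb the last term. This bounds both the energy and the height of the slice (Proposition \ref{apriori}). Adding the energies gives the sharp condition for weak solutions, and adding the heights gives the Marcinkiewicz estimates. The problem then has to be solved for bounded data only, and one compactness statement yields the existence part of all three theorems.

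The proof in \cite{ACCZ} regularizes the operator by an isotropic one, and calls on Gossez's existence theory in nonreflexive spaces and on the Bogovski\u{\i} operator. Its estimates come from Cianchi's comparison theorem \cite{C07} and from his optimal embeddings into Orlicz spaces \cite{C00} and Orlicz--Lorentz spaces \cite{C04}. In the anisotropic setting these rest, in turn, on Klimov's symmetrization \cite{K}. The closest later simplification known to us is due to Chlebicka, Karppinen and Li \cite{CKL}. They replace the regularization by Galerkin's method, for data $\operatorname{div}F$ with $F$ in the closure of the bounded fields in $L^{\wt\Phi}$, and they also allow lower-order terms and dependence of $\Phi$ on $x$. The sharp condition on $f$ and the regularity theory are not treated there, so a proof based on \cite{CKL} would still draw them from the two optimal embeddings. The proof below uses none of these results, no Orlicz norm or duality theorem, and no coarea formula. It relies only on the textbook facts recalled in Section \ref{sec:spaces}. For further results under the same kind of ellipticity we refer to \cite{GSZ} on renormalized solutions and to \cite{CN} on uniqueness for certain measures.

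Several ingredients are borrowed. Galerkin's method in this setting is taken from \cite{CKL}, and Lemma \ref{test} is a form of Gossez's modular approximation \cite{G}. The compactness argument for truncations and gradients goes back to \cite{BG,BBGGPV}. The last step of the uniqueness proof is a variant of the one in \cite{ACCZ}; see \cite{CM} for the isotropic case. The estimates of Proposition \ref{apriori} are, up to constants, those of Talenti \cite{T} and Cianchi \cite{C07}. Slicing a function to improve the $L^1$ Sobolev inequality is Maz'ya's truncation method \cite{M}, which is used in \cite{MMP} to derive isotropic rearrangement inequalities. Our coordinates come from Auerbach's maximal determinant argument, and isoperimetric inequalities relative to convex bodies underlie the geometric proof of Klimov's inequality in \cite{BCG}. Our contribution is the observation that the crude inequality \eqref{key} suffices for the sharp results, together with the resulting organization of the proof.

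\section{Function spaces}\label{sec:spaces}

\subsection{Rearrangements}
For a measurable function $u:\om\to\R$ and $s>0$, set
$$u^*(s)=\inf\{t\ge0:|\{|u|>t\}|\le s\},\qquad u^{**}(s)=\frac1s\int_0^su^*(\sigma)\,d\sigma .$$
Both functions are non-increasing, and $u^*(s)=0$ for $s\ge|\om|$. If $0<s\le|\om|$, then
\begin{equation}\label{rearr}
|\{|u|>u^*(s)\}|\le s\le|\{|u|\ge u^*(s)\}|,\qquad \int_E|u|\,dx\le s\,u^{**}(s)\quad\text{whenever }|E|\le s .
\end{equation}
Given an increasing function $\varrho$, we write $u\in L^{\varrho(\cdot),\infty}(\om)$ if there are $C,\lambda>0$ such that $u^*(s)\le C\varrho^{-1}(\lambda/s)$ for $0<s<|\om|$.

\subsection{Anisotropic Orlicz--Sobolev classes}
An \emph{$N$-function} is an even convex function $\Phi:\rn\to[0,\infty)$, vanishing exactly at $0$, such that $\Phi(\xi)/|\xi|$ tends to $0$ as $\xi\to0$ and to $\infty$ as $|\xi|\to\infty$. Its Young conjugate $\wt\Phi(\eta)=\sup_\xi(\xi\cdot\eta-\Phi(\xi))$ is again an $N$-function, and Young's inequality $|\xi\cdot\eta|\le\Phi(\xi)+\wt\Phi(\eta)$ holds. For every $\ep>0$ there is $C_\ep$ such that
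\begin{equation}\label{super}
|\xi|\le\ep\Phi(\xi)+C_\ep\quad\text{and}\quad|\xi|\le\ep\wt\Phi(\xi)+C_\ep\qquad\text{for }\xi\in\rn .
\end{equation}

The linear space $L^\Phi(\om;\rn)$ consists of the measurable fields $U$ with $\Phi(\lambda U)\in L^1(\om)$ for some $\lambda>0$. Functions on $\om$ are always extended by $0$, and we put
\begin{align*}
\Ws&=\{u\in W^{1,1}(\rn):u=0\text{ outside }\om,\ \nabla u\in L^\Phi(\om;\rn)\},\\
\Wc&=\{u\in\Ws:\Phi(\nabla u)\in L^1(\om)\}.
\end{align*}
Let $T_t(s)=\max\{-t,\min\{s,t\}\}$ for $t\ge0$. If $u$ is weakly differentiable, then $\nabla u=0$ a.e.\ on each level set of $u$, and
\begin{equation}\label{gengrad}
\nabla T_t(u)=\chi_{\{|u|<t\}}\nabla u\qquad\text{for }t>0 .
\end{equation}
The class $\Tc$ consists of the measurable functions $u:\om\to\R$ with $T_t(u)\in\Ws$ for all $t>0$. For such $u$, formula \eqref{gengrad} defines $\nabla u$.

\subsection{Functions of one variable associated with $\Phi$}
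Let $\omega_n$ be the volume of the unit ball. Define $\Phi_\circ$ and $\Psi_\circ$ by
$$|\{\xi\in\rn:\Phi(\xi)\le\Phi_\circ(r)\}|=\omega_nr^n,\qquad\Psi_\circ(r)=\frac{\Phi_\circ(r)}r\qquad\text{for }r>0,$$
and $\Phi_\circ(0)=\Psi_\circ(0)=0$. Then $\Phi_\circ$ is an $N$-function of one variable, its convexity being the Brunn--Minkowski inequality. Hence $\Psi_\circ$ is an increasing homeomorphism of $[0,\infty)$. By the definition of the conjugate,
\begin{equation}\label{conj}
\wt{\Phi_\circ}(2\Psi_\circ(r))\ge2r\Psi_\circ(r)-\Phi_\circ(r)=\Phi_\circ(r).
\end{equation}
The Orlicz--Lorentz class $E[\wt{\Phi_\circ},n](\om)$ consists of those $f\in L^1(\om)$ for which
\begin{equation}\label{E}
\int_0^{|\om|}\wt{\Phi_\circ}\big(\lambda s^{1/n}f^{**}(s)\big)\,ds<\infty
\end{equation}
for every $\lambda>0$.

The Sobolev conjugate $\Phi_n$ of \cite{C00} is needed only to state the regularity result. It is given by
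\begin{equation}\label{I}
\Phi_n\big(I(r)^{1/n'}\big)=\Phi_\bullet(r),\qquad\text{where}\quad I(r)=\int_0^r\Big(\frac\tau{\Phi_\bullet(\tau)}\Big)^{\frac1{n-1}}d\tau .
\end{equation}
Here $\Phi_\bullet=\Phi_\circ$ if this makes the integral converge at $0$. Otherwise, as in \cite{ACCZ}, $\Phi_\bullet$ is any convex modification of $\Phi_\circ$ near $0$, vanishing exactly at $0$, for which it does converge. One may take it linear on $[0,1]$. We fix $r_0>0$ with $\Phi_\bullet=\Phi_\circ$ on $[r_0,\infty)$. The function $I$ is bounded if and only if
\begin{equation}\label{fast}
\int^\infty\Big(\frac\tau{\Phi_\circ(\tau)}\Big)^{\frac1{n-1}}d\tau<\infty,
\end{equation}
and in that case $\Phi_n=\infty$ beyond the range of $I^{1/n'}$. Finally, set
$$\vartheta_n(t)=\frac{\Phi_n(t^{1/n'})}t,\qquad\varrho_n(t)=\frac t{\Phi_n^{-1}(t)^{n'}},\qquad\beta(r)=\frac{\Phi_\bullet(r)}{I(r)} .$$
Since $I'$ is non-increasing, so is $I(r)/r$. Thus $\beta$ is continuous and non-decreasing, and on $[r_0,\infty)$ it increases strictly to $\infty$. By \eqref{I}, $\vartheta_n(I(r))=\beta(r)=\varrho_n(\Phi_\bullet(r))$, whence
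\begin{equation}\label{param}
\vartheta_n^{-1}(\beta(r))=I(r)\quad\text{and}\quad\varrho_n^{-1}(\beta(r))=\Phi_\circ(r)\qquad\text{for }r>r_0 .
\end{equation}

\subsection{A Sobolev inequality and an approximation property}
The following two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{sobolev}{\rm\bf[A Sobolev inequality with a free parameter]}
Inequality \eqref{key} holds for every $w\in\Wc$.
\end{lemma}

\begin{lemma}\label{test}{\rm\bf[Admissible test functions]}
Let $Y\in L^{\wt\Phi}(\om;\rn)$ and $f\in L^1(\om)$. If
\begin{equation}\label{div}
\int_\om Y\cdot\nabla\varphi\,dx=\int_\om f\varphi\,dx
\end{equation}
for all $\varphi\in C_0^\infty(\om)$, then \eqref{div} holds for all $\varphi\in\Ws$ such that $f\varphi\in L^1(\om)$.
\end{lemma}

\subsection{Classical tools}
We shall use the following facts.
\begin{itemize}
\item[(F1)] \emph{Gagliardo--Nirenberg inequality.} If $z\in W^{1,1}(\rn)$, then $\|z\|_{L^{n'}}\le\prod_{i=1}^n\|z_{x_i}\|_{L^1}^{1/n}$. For $z$ vanishing outside $\om$, this gives Poincar\'e's inequality $\|z\|_{L^1}\le|\om|^{1/n}\|\nabla z\|_{L^1}$.
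\item[(F2)] \emph{Rellich's theorem.} A sequence that is bounded in $W^{1,1}(\rn)$ and vanishes outside $\om$ has a subsequence converging in $L^1$.
\item[(F3)] \emph{Uniform integrability.} If $\sup_k\int_\om\Phi(U_k)\,dx<\infty$, then $\{U_k\}$ is uniformly integrable, by \eqref{super}. A subsequence converges weakly in $L^1$ (Dunford--Pettis), and its limit $U$ satisfies $\Phi(U)\in L^1(\om)$ (Mazur and Fatou). The same holds for $\wt\Phi$. A uniformly integrable sequence that converges in measure converges in $L^1$ (Vitali).
\item[(F4)] \emph{Brouwer's theorem.} A continuous map $P$ of a finite-dimensional Euclidean space into itself has a zero if $\langle P(v),v\rangle\ge0$ on some sphere centred at the origin.
\end{itemize}

\section{Main results}

The definitions and theorems of this section are those of \cite[Section 3]{ACCZ}.

\subsection{Weak solutions}

\begin{definition}{\rm\bf[Weak solution]}
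A weak solution to \eqref{P} with datum $f\in L^1(\om)$ is a function $u\in\Wc$ such that
\begin{equation}\label{weak}
\int_\om a(x,\nabla u)\cdot\nabla\varphi\,dx=\int_\om f\varphi\,dx\qquad\text{for all }\varphi\in\Wc\cap L^\infty(\om).
\end{equation}
\end{definition}

By \eqref{growth}, $a(x,\nabla u)\in L^{\wt\Phi}(\om;\rn)$, so the first integral converges. Being homogeneous in $\varphi$, identity \eqref{weak} extends to all $\varphi\in\Ws\cap L^\infty(\om)$.

\begin{theorem}\label{Tweak}{\rm\bf[Weak solutions]}
Suppose that either $f\in E[\wt{\Phi_\circ},n](\om)$, or \eqref{fast} holds and $f\in L^1(\om)$. Then problem \eqref{P} has exactly one weak solution.
\end{theorem}

\begin{remark}
The proof uses \eqref{E} only for $\lambda=8n$. Moreover, letting $\sigma\to0$ in \eqref{height} below gives the $L^\infty$ bound of \cite[Proposition 3.3]{ACCZ}, with constant $4n$.
\end{remark}

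\subsection{Approximable solutions}

\begin{definition}{\rm\bf[Approximable solution]}
A function $u\in\Tc$ is an approximable solution to \eqref{P} with datum $f\in L^1(\om)$ if there are $f_k\in L^\infty(\om)$, with $f_k\to f$ in $L^1(\om)$, whose weak solutions $u_k$ converge to $u$ a.e. When the datum is a finite signed Radon measure $\mu$ on $\om$, the convergence $f_k\to f$ is replaced by $\int_\om f_k\varphi\,dx\to\int_\om\varphi\,d\mu$ for all continuous $\varphi$ with compact support in $\om$. In both cases we call $\{u_k\}$ an approximating sequence for $u$.
\end{definition}

\begin{theorem}\label{TL1}{\rm\bf[Integrable data]}
For every $f\in L^1(\om)$, problem \eqref{P} has exactly one approximable solution $u$. Every approximating sequence satisfies $\nabla u_k\to\nabla u$ in measure, and hence a.e.\ along a subsequence. Furthermore,
\begin{equation}\label{marc}
u\in L^{\vartheta_n(\cdot),\infty}(\om)\qquad\text{and}\qquad\Phi(\nabla u)\in L^{\varrho_n(\cdot),\infty}(\om).
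\end{equation}
\end{theorem}

\begin{theorem}\label{Tmeas}{\rm\bf[Measure data]}
For every finite signed Radon measure $\mu$ on $\om$, problem \eqref{P} with datum $\mu$ has an approximable solution $u$ that satisfies \eqref{marc} and has an approximating sequence with $\nabla u_k\to\nabla u$ a.e. More generally, if an approximable solution $u$ has an approximating sequence whose data are bounded in $L^1(\om)$, then $\nabla u_k\to\nabla u$ in measure and \eqref{marc} holds.
\end{theorem}

In \cite{ACCZ}, Theorem \ref{TL1} is stated for the case when \eqref{fast} fails. We shall not need this restriction.

\section{Special instances}

The first example illustrates the notation. The second accounts for the subsequence in Theorem \ref{TL1}. Neither is used in the proofs.

\begin{ex}
Let $\Phi(\xi)=\sum_i|\xi_i|^{p_i}$ with $p_i>1$, and suppose that the harmonic mean $p$ of the $p_i$ is less than $n$. By scaling, $\Phi_\circ(r)$, $I(r)$ and $\beta(r)$ are constant multiples of $r^p$, $r^{\frac{n-p}{n-1}}$ and $r^{\frac{n(p-1)}{n-1}}$. Condition \eqref{E} says that $s^{1/n}f^{**}(s)\in L^{p'}(0,|\om|)$. Property \eqref{marc} says that $u\in L^{\frac{n(p-1)}{n-p},\infty}(\om)$ and $u_{x_i}\in L^{\frac{p_in(p-1)}{p(n-1)},\infty}(\om)$ for each $i$.
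\end{ex}

\begin{ex}\label{ex2}
Let $a(x,\xi)=\xi$, $\Phi(\xi)=|\xi|^2$ and $f=0$. Fix a ball $B\subset\subset\om$. For each large integer $m$, cover $B$ by finitely many balls of radius $1/m$ centred in $B$, and list all these balls as $B_{\delta_k}(x_k)$, so that $\delta_k\to0$. Choose $\psi\in C_0^\infty(B_2(0))$ with $\psi(y)=y_1$ on $B_1(0)$, and put
$$u_k(x)=\delta_k\,\psi\big((x-x_k)/\delta_k\big),\qquad f_k=-\Delta u_k .$$
Then $u_k\to0$ uniformly and $\|f_k\|_{L^1}=\delta_k^{n-1}\|\Delta\psi\|_{L^1}\to0$. Thus $\{u_k\}$ is an approximating sequence for $u=0$. Yet at every point of $B$ we have $|\nabla u_k|=1$ for infinitely many $k$.
\end{ex}

\section{Proofs of Lemmas \ref{sobolev} and \ref{test}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{sobolev}]
The set $K=\{\Phi\le\Phi_\circ(r)\}$ is a symmetric convex body of volume $\omega_nr^n\le(2r)^n$. Among the $n\times n$ matrices whose columns lie in $K$, let $A$ maximize $|\det A|$. The body $K$ contains the image under $A$ of the unit ball of $\ell^1$, and this image has volume $2^n|\det A|/n!$. Hence
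$$0<|\det A|^{1/n}\le nr .$$
By Cramer's rule and maximality, $|A^{-1}\xi|_\infty\le1$ for $\xi\in K$, where $|\cdot|_\infty$ is the maximum norm. For any $\xi\in\rn$, convexity shows that $\xi/(1+\Phi(\xi)/\Phi_\circ(r))\in K$. Therefore
$$|A^{-1}\xi|_\infty\le1+\frac{\Phi(\xi)}{\Phi_\circ(r)}\qquad\text{for }\xi\in\rn .$$
Define $z$ by $w(x)=z(A^Tx)$, so that $\nabla z(A^Tx)=A^{-1}\nabla w(x)$. By (F1), $\|z\|_{L^{n'}}\le\int_{\rn}|\nabla z|_\infty\,dy$. Changing variables, we obtain
\[
\|w\|_{L^{n'}}\le|\det A|^{1/n}\int_\om|A^{-1}\nabla w|_\infty\,dx\le nr\int_{\{\nabla w\ne0\}}\Big(1+\frac{\Phi(\nabla w)}{\Phi_\circ(r)}\Big)dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{test}]
Both $Y\cdot\nabla\varphi$ and $f\varphi$ are integrable. By dominated convergence it suffices to treat $T_t(\varphi)$, so we may assume that $\varphi$ is bounded. Then $\theta\varphi\in\Ws$ for every $\theta\in C_0^\infty(\rn)$. Using a partition of unity on $\overline\om$, we may thus assume that the support $S$ of $\varphi$ lies either in $\om$, or in an open set where, in suitable coordinates, $\om$ is the subgraph $\{x_n<b(x')\}$ of an $L$-Lipschitz function. In either case there is a closed ball $Q$ such that $S+\frac1kQ\subset\om$ for all large $k$. In the first case any ball will do, and in the second any ball inside the cone $\{y_n<-L|y'|\}$.

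Let $\zeta\ge0$ be smooth, supported in $Q$ and of integral $1$. Set $\zeta_k(x)=k^n\zeta(kx)$ and $\varphi_k=\zeta_k*\varphi$. Then $\varphi_k\in C_0^\infty(\om)$ for large $k$, $|\varphi_k|\le\|\varphi\|_{L^\infty}$, and $\varphi_k\to\varphi$ in $W^{1,1}(\rn)$. After multiplying $\varphi$ and the pair $(Y,f)$ by small constants, we may assume that $\Phi(\nabla\varphi)$ and $\wt\Phi(Y)$ are integrable. By the inequalities of Young and Jensen,
$$|Y\cdot\nabla\varphi_k|\le\wt\Phi(Y)+\zeta_k*\Phi(\nabla\varphi).$$
The right-hand side converges in $L^1$, so the left-hand side is uniformly integrable. Vitali's theorem now lets us pass to the limit on both sides of \eqref{div} written for $\varphi_k$.
\end{proof}

\section{Weak solutions: proof of Theorem \ref{Tweak}}

We solve the problem for bounded data, estimate its solutions, and then pass to the limit in the datum.

\subsection{Two consequences of monotonicity}
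Write
$$D(\xi,\eta)=(a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge0,$$
the dependence on $x$ being understood. If $u$ and $\bar u$ are weak solutions with data $f$ and $\bar f$, then testing both equations with $T_\delta(u-\bar u)$ gives
\begin{equation}\label{diff}
\int_{\{|u-\bar u|<\delta\}}D(\nabla u,\nabla\bar u)\,dx\le\delta\|f-\bar f\|_{L^1}\qquad\text{for }\delta>0 .
\end{equation}
A sequence $\{U_k\}$ is called \emph{bounded in measure} if $\sup_k|\{|U_k|>R\}|\to0$ as $R\to\infty$.

\begin{lemma}\label{strict}{\rm\bf[Convergence in measure]}
Let the sequences of fields $\{U_k\}$ and $\{V_k\}$ be bounded in measure. If $D(U_k,V_k)\to0$ in measure, then $U_k-V_k\to0$ in measure.
\end{lemma}

\begin{proof}
For $0<\delta<R$, let $\gamma(x)$ be the minimum of $D(\xi,\eta)$ over the compact set where $|\xi|,|\eta|\le R$ and $|\xi-\eta|\ge\delta$. The function $\gamma$ is measurable, and it is positive a.e.\ by \eqref{mon}. For $\ep>0$,
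$$\{|U_k-V_k|\ge\delta\}\subset\{|U_k|>R\}\cup\{|V_k|>R\}\cup\{\gamma\le\ep\}\cup\{D(U_k,V_k)>\ep\}.$$
The sets on the right have small measure if we choose first $R$ large, then $\ep$ small, and then $k$ large.
\end{proof}

\subsection{Bounded data}

\begin{proposition}\label{bounded}{\rm\bf[Existence for bounded data]}
If $f\in L^\infty(\om)$, then \eqref{P} has a weak solution.
\end{proposition}

\begin{proof}
\emph{Step 1. Galerkin solutions.}
Let $X_1\subset X_2\subset\cdots$ be finite-dimensional subspaces of $C_0^\infty(\om)$ whose union is dense in $C_0^\infty(\om)$ for the $C^1$ norm. Fix a scalar product on $X_k$, and define $P:X_k\to X_k$ by
$$\langle P(v),\varphi\rangle=\int_\om a(x,\nabla v)\cdot\nabla\varphi\,dx-\int_\om f\varphi\,dx\qquad\text{for }\varphi\in X_k.$$
By \eqref{growth} and \eqref{super}, $|a(x,\xi)|\le C(1+\Phi(\xi)+h(x))$, so $P$ is continuous by dominated convergence. By \eqref{coer}, Poincar\'e's inequality and \eqref{super},
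$$\langle P(v),v\rangle\ge\frac12\int_\om\Phi(\nabla v)\,dx-C,$$
with $C$ independent of $k$. The right-hand side is positive on large spheres of $X_k$. By (F4), $P$ has a zero $u_k$, and $\int_\om\Phi(\nabla u_k)\,dx\le2C$. Put $Y_k=a(x,\nabla u_k)$. By \eqref{growth}, the integrals $\int_\om\wt\Phi(c_\Phi Y_k)\,dx$ are bounded too.

\smallskip\noindent
\emph{Step 2. Weak limits.}
By (F2) and (F3), along a subsequence $u_k\to u$ in $L^1$, while $\nabla u_k\rightharpoonup\nabla u$ and $Y_k\rightharpoonup Y$ weakly in $L^1$, with $u\in\Wc$ and $Y\in L^{\wt\Phi}(\om;\rn)$. Identity \eqref{div} holds for $\varphi\in\bigcup_kX_k$, hence for $\varphi\in C_0^\infty(\om)$, and hence, by Lemma \ref{test}, for all $\varphi\in\Ws$. In particular,
\begin{equation}\label{energyid}
\int_\om Y_k\cdot\nabla u_k\,dx=\int_\om fu_k\,dx\longrightarrow\int_\om fu\,dx=\int_\om Y\cdot\nabla u\,dx .
\end{equation}

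\smallskip\noindent
\emph{Step 3. Identification of $Y$.}
Let $D_k=D(\nabla u_k,\nabla u)$ and $E_N=\{|\nabla u|+|a(x,\nabla u)|\le N\}$. Since $Y_k\cdot\nabla u_k\ge0$,
$$\int_{E_N}D_k\,dx\le\int_\om Y_k\cdot\nabla u_k\,dx-\int_{E_N}Y_k\cdot\nabla u\,dx-\int_{E_N}a(x,\nabla u)\cdot(\nabla u_k-\nabla u)\,dx .$$
By \eqref{energyid} and weak convergence in $L^1$, the right-hand side tends to $\int_{\om\setminus E_N}Y\cdot\nabla u\,dx$. Thus, for $\ep>0$,
$$\limsup_{k\to\infty}|\{D_k>\ep\}|\le|\om\setminus E_N|+\frac1\ep\int_{\om\setminus E_N}|Y\cdot\nabla u|\,dx .$$
Letting $N\to\infty$ shows that $D_k\to0$ in measure. By Lemma \ref{strict}, $\nabla u_k\to\nabla u$ in measure. Along a subsequence, $Y_k\to a(x,\nabla u)$ a.e., and so in $L^1$ by (F3). Hence $Y=a(x,\nabla u)$.
\end{proof}

\subsection{A priori estimates}
Let $u$ be a weak solution with datum $f\in L^1(\om)$, and let $0\le t<\tau$. The function $T_\tau(u)-T_t(u)$ is bounded by $\tau-t$, vanishes on $\{|u|\le t\}$, and has gradient $\chi_{\{t<|u|<\tau\}}\nabla u$. Testing \eqref{weak} with it and using \eqref{coer}, we find that
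\begin{equation}\label{slice}
\int_{\{t<|u|<\tau\}}\Phi(\nabla u)\,dx\le(\tau-t)\int_{\{|u|>t\}}|f|\,dx .
\end{equation}
The next proposition combines \eqref{slice} with \eqref{key}, and is the main step of the proof.

\begin{proposition}\label{apriori}{\rm\bf[Energy and height]}
Let $u$ be a weak solution with datum $f\in L^1(\om)$, and set $g(s)=\Psi_\circ^{-1}\big(4ns^{1/n}f^{**}(s)\big)$. Then
\begin{align}
\int_\om\Phi(\nabla u)\,dx&\le\int_0^{|\om|}\Phi_\circ(g(s))\,ds,\label{energy}\\
u^*(2\sigma)&\le4n\int_\sigma^{|\om|}s^{-1/n'}g(s)\,ds\qquad\text{for }0<\sigma<|\om|.\label{height}
\end{align}
\end{proposition}

\begin{proof}
If $f=0$, then $u=0$ by \eqref{slice}. So assume that $f\neq0$, whence $g>0$. Let $s_j=2^{-j}|\om|$ and $t_j=u^*(s_j)$ for $j\ge0$, so that $t_0=0$. For $j\ge1$ put
$$S_j=\{t_{j-1}<|u|<t_j\},\qquad d_j=t_j-t_{j-1},\qquad e_j=\int_{S_j}\Phi(\nabla u)\,dx .$$
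We claim that
\begin{equation}\label{claim}
d_j\le2ns_j^{1/n}g(s)\quad\text{and}\quad e_j\le s_j\Phi_\circ(g(s))\qquad\text{for }s_j<s<2s_j .
\end{equation}
This is trivial if $d_j=0$, so let $d_j>0$. By \eqref{rearr}, $|\{|u|>t_{j-1}\}|\le2s_j$ and $|\{|u|\ge t_j\}|\ge s_j$. In particular $|S_j|\le s_j$. By \eqref{slice}, \eqref{rearr} and the definition of $g$,
\begin{equation}\label{ej}
e_j\le2d_js_jf^{**}(2s_j)\le2d_js_j^{1/n'}s^{1/n}f^{**}(s)=\frac1{2n}\,d_js_j^{1/n'}\Psi_\circ(g(s)).
\end{equation}
The function $w=T_{t_j}(u)-T_{t_{j-1}}(u)$ has gradient $\chi_{S_j}\nabla u$, and $|w|=d_j$ on $\{|u|\ge t_j\}$. Inequality \eqref{key} with $r=g(s)$, followed by \eqref{ej}, gives
$$d_js_j^{1/n'}\le\|w\|_{L^{n'}}\le ns_jg(s)+\frac{ne_j}{\Psi_\circ(g(s))}\le ns_jg(s)+\frac12d_js_j^{1/n'} .$$
This proves the first inequality in \eqref{claim}. Inserting it into \eqref{ej} proves the second.

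Now average \eqref{claim} over the interval $(s_j,s_{j-1})$. Its length is $s_j$, and $s_j^{-1/n'}\le2s^{-1/n'}$ on it. Hence
$$e_j\le\int_{s_j}^{s_{j-1}}\Phi_\circ(g(s))\,ds,\qquad d_j\le4n\int_{s_j}^{s_{j-1}}s^{-1/n'}g(s)\,ds .$$
Since $e_1+\dots+e_j=\int_{\{|u|\le t_j\}}\Phi(\nabla u)\,dx$ and $|\{|u|>t_j\}|\to0$, inequality \eqref{energy} follows. For \eqref{height}, choose $j\ge0$ with $\sigma<s_j\le2\sigma$, and note that $u^*(2\sigma)\le t_j=d_1+\dots+d_j$.
\end{proof}

\begin{corollary}\label{L1est}{\rm\bf[Estimates by the $L^1$ norm of the datum]}
For every $M>0$ there is a constant $C$ such that every weak solution $u$ with $\|f\|_{L^1}\le M$ satisfies
\begin{equation}\label{level}
|\{|u|>CI(r)\}|+|\{\Phi(\nabla u)>\Phi_\circ(r)\}|\le\frac C{\beta(r)}\qquad\text{for }r\ge r_0 .
\end{equation}
In particular, if \eqref{fast} holds, then $\|u\|_{L^\infty}\le C\sup I<\infty$.
\end{corollary}

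\begin{proof}
Let $\sigma(r)=(4nM/\Psi_\circ(r))^{n'}$, a decreasing function of $r>0$. Since $f^{**}(s)\le M/s$, the inequality $g(s)>\tau$ forces $s<\sigma(\tau)$. In particular, $g(s)\le r$ for $s>\sigma(r)$. For these $s$, write $g(s)=\int_0^r\chi_{\{g(s)>\tau\}}\,d\tau$ in \eqref{height} and integrate in $s$ first. This gives
$$u^*(2\sigma(r))\le4n^2\int_0^r\min\{|\om|,\sigma(\tau)\}^{1/n}\,d\tau\le C_1I(r).$$
(If $\sigma(r)\ge|\om|$, the left-hand side is $0$.) The last inequality holds because $\sigma(\tau)^{1/n}=(4nM)^{\frac1{n-1}}I'(\tau)$ for $\tau\ge r_0$, while $I'(\tau)\ge I'(r_0)>0$ for $\tau<r_0$. Thus $|\{|u|>C_1I(r)\}|\le2\sigma(r)$.

Let $r\ge r_0$. Then $I(r)\ge rI'(r)=\Phi_\circ(r)\Psi_\circ(r)^{-n'}$, so that $\sigma(r)\le(4nM)^{n'}/\beta(r)$. Finally, Chebyshev's inequality and \eqref{slice} give
$$|\{\Phi(\nabla u)>\Phi_\circ(r),\ |u|\le C_1I(r)\}|\le\frac{MC_1I(r)}{\Phi_\circ(r)}=\frac{MC_1}{\beta(r)} .$$
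These estimates prove \eqref{level}. The last assertion follows on letting $r\to\infty$.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{compact}{\rm\bf[Compactness of solutions]}
Let $u_k$ be weak solutions whose data satisfy $\|f_k\|_{L^1}\le M$. Then there is $u\in\Tc$ such that, along a subsequence, $u_k\to u$ and $\nabla u_k\to\nabla u$ a.e. The function $u$ satisfies \eqref{level} and
\begin{equation}\label{slicelim}
\int_{\{t<|u|<\tau\}}\Phi(\nabla u)\,dx\le M(\tau-t)\qquad\text{for }0\le t<\tau .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{level}, the sequences $\{u_k\}$ and $\{\nabla u_k\}$ are bounded in measure. By \eqref{slice},
\begin{equation}\label{trunc}
\int_\om\Phi(\nabla T_t(u_k))\,dx\le Mt .
\end{equation}
By (F2) and a diagonal argument, we may assume that $\{T_t(u_k)\}$ converges in $L^1$ for every $t\in\mathbb N$. For large $t$, $u_k=T_t(u_k)$ outside a set whose measure is small uniformly in $k$. Hence $\{u_k\}$ is a Cauchy sequence in measure. By \eqref{diff},
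$$|\{D(\nabla u_k,\nabla u_m)>\ep\}|\le|\{|u_k-u_m|\ge\delta\}|+\frac{2M\delta}\ep\qquad\text{for }\ep,\delta>0 .$$
Therefore $D(\nabla u_k,\nabla u_m)\to0$ in measure as $k,m\to\infty$. Lemma \ref{strict}, applied along arbitrary sequences of such pairs $(k,m)$, shows that $\{\nabla u_k\}$ is a Cauchy sequence in measure. So, along a subsequence, $u_k\to u$ and $\nabla u_k\to W$ a.e., where $u$ and $W$ are finite a.e.

Let $t>0$ be such that $|\{|u|=t\}|=0$. Then $\nabla T_t(u_k)\to\chi_{\{|u|<t\}}W$ a.e., and also in $L^1$ by \eqref{trunc} and (F3). Hence $T_t(u)\in\Wc$ and $\nabla T_t(u)=\chi_{\{|u|<t\}}W$. The countably many other values of $t$ are covered by the identity $T_t=T_t\circ T_\tau$ for $\tau>t$. Thus $u\in\Tc$ and $\nabla u=W$. The sets in \eqref{level} and \eqref{slicelim} are defined by strict inequalities, so both estimates pass from $u_k$ to $u$ by Fatou's lemma.
\end{proof}

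\subsection{Existence and uniqueness of weak solutions}

\begin{proof}[Proof of Theorem \ref{Tweak}]
If $u$ and $\bar u$ are weak solutions with the same datum, then \eqref{diff} and \eqref{mon} give $\nabla u=\nabla\bar u$ a.e. Hence $u=\bar u$ by Poincar\'e's inequality.

For existence, let $u_k$ be the weak solution with datum $f_k=T_k(f)$ given by Proposition \ref{bounded}. Note that $f_k^{**}\le f^{**}$. If $f\in E[\wt{\Phi_\circ},n](\om)$, then \eqref{energy} and \eqref{conj} yield
$$\int_\om\Phi(\nabla u_k)\,dx\le\int_0^{|\om|}\wt{\Phi_\circ}\big(8ns^{1/n}f^{**}(s)\big)\,ds<\infty .$$
If instead \eqref{fast} holds, then the $u_k$ are uniformly bounded by Corollary \ref{L1est}, and \eqref{trunc} applies with a fixed $t$. In either case $\sup_k\int_\om\Phi(\nabla u_k)\,dx<\infty$.

Take $u$ and a subsequence as in Proposition \ref{compact}. By \eqref{growth} and (F3), $\nabla u_k\to\nabla u$ and $a(x,\nabla u_k)\to a(x,\nabla u)$ in $L^1$. Poincar\'e's inequality shows that $u_k\to u$ in $W^{1,1}(\rn)$, and Fatou's lemma that $u\in\Wc$. Passing to the limit gives \eqref{weak} for $\varphi\in C_0^\infty(\om)$. Lemma \ref{test} extends it to all the required test functions.
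\end{proof}

\section{Approximable solutions: proof of Theorems \ref{TL1} and \ref{Tmeas}}

\begin{proof}[Proof of Theorems \ref{TL1} and \ref{Tmeas}]
The first three steps are common to both theorems.

\smallskip\noindent
\emph{Step 1. Existence.}
For $f\in L^1(\om)$, take $f_k=T_k(f)$. For a measure $\mu$, extend it by zero, convolve it with standard mollifiers, and let $f_k$ be the restrictions to $\om$. In both cases the $f_k$ belong to $L^\infty(\om)$, are bounded in $L^1(\om)$, and converge to the datum in the required sense. Propositions \ref{bounded} and \ref{compact} provide an approximable solution $u$ and an approximating sequence with $\nabla u_k\to\nabla u$ a.e.

\smallskip\noindent
\emph{Step 2. Convergence of gradients.}
Let $u$ be any approximable solution, and let $\{u_k\}$ be an approximating sequence whose data are bounded in $L^1(\om)$. This bound is automatic in Theorem \ref{TL1}. Proposition \ref{compact} applies to every subsequence of $\{u_k\}$, and the limit it produces must be $u$. Hence $\nabla u_k\to\nabla u$ in measure, and $u$ satisfies \eqref{level} and \eqref{slicelim}.

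\smallskip\noindent
\emph{Step 3. Regularity.}
Let $u$ be as in Step 2, let $C$ be the constant in \eqref{level}, and put $\lambda=\max\{C,|\om|\beta(r_0)\}$. Given $s\in(0,|\om|)$, choose $r>r_0$ with $\beta(r)=\lambda/s$. Both sets in \eqref{level} then have measure at most $s$. By \eqref{param},
$$u^*(s)\le CI(r)=C\vartheta_n^{-1}(\lambda/s),\qquad\big(\Phi(\nabla u)\big)^*(s)\le\Phi_\circ(r)=\varrho_n^{-1}(\lambda/s).$$
This is \eqref{marc}.

\smallskip\noindent
\emph{Step 4. Uniqueness for integrable data.}
Let $u$ and $\bar u$ be approximable solutions with the same datum $f\in L^1(\om)$. Let $\{u_k\}$ and $\{\bar u_k\}$ be approximating sequences for them, with data $f_k$ and $\bar f_k$ of norm at most $M$ in $L^1(\om)$. By Step 2, we may assume that both sequences of gradients converge a.e. Apply \eqref{diff} to $u_k$ and $\bar u_k$. Since $\|f_k-\bar f_k\|_{L^1}\to0$, Fatou's lemma shows that $D(\nabla u,\nabla\bar u)=0$ a.e.\ on $\{|u-\bar u|<\delta\}$ for every $\delta>0$. Hence $\nabla u=\nabla\bar u$ a.e.

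As $u-\bar u$ is not known to be weakly differentiable, we consider the functions $w_t=T_1(T_t(u)-T_t(\bar u))\in\Ws$ for $t>1$. Their gradients are
$$\nabla w_t=\chi_{\{|T_t(u)-T_t(\bar u)|<1\}}\big(\chi_{\{|u|<t\}}-\chi_{\{|\bar u|<t\}}\big)\nabla u .$$
Where this is nonzero, exactly one of $|u|$ and $|\bar u|$ is less than $t$, and that one exceeds $t-1$. So $|\nabla w_t|\le\chi_{G_t}|\nabla u|$, where
$$G_t=\{t-1<|u|<t\}\cup\{t-1<|\bar u|<t\}.$$
By \eqref{slicelim}, $\int_{G_t}\Phi(\nabla u)\,dx\le2M$. Hence, by \eqref{super},
$$\|\nabla w_t\|_{L^1}\le2M\ep+C_\ep|G_t|\qquad\text{for every }\ep>0 .$$
Since $|G_t|\to0$ as $t\to\infty$, Poincar\'e's inequality gives $w_t\to0$ in $L^1(\om)$. On the other hand, $w_t\to T_1(u-\bar u)$ a.e. Therefore $u=\bar u$.
\end{proof}

\end{document}
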